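# A short proof of Robinson's theorem on adaptive estimation in fractional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson (2005, Theorem 1) states that one Newton step, using a series estimate of the innovation score, gives efficient estimates in stationary and nonstationary fractional models with power trends. His proof uses nineteen lemmas. We give a self-contained proof with four short lemmas, under his moment, smoothness and growth assumptions. The argument also shows that the printed statement fails in some cases, chiefly for the trend coefficients. We prove the corrected statement and show that each correction is needed.

## 1. Introduction

**Previous results.** The series estimate of a score function is due to Beran [3]. Newey [10] let the number of terms grow, in regression with independent errors. Kernel-based adaptive estimates were developed for short-memory series in [4, 7] and for fractional series in [6, 8]; those results concern different estimators.

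For the series estimator in fractional models, the only proof I know is Robinson's [12]. A principal difficulty is the error made by truncating the autoregressive representation. Its variance at time $t$ is of order $1/t$, just too large for the Cauchy–Schwarz inequality. Robinson's later treatment of conditional sums of squares [13] relies on the same lemmas.

**What is new.** Three devices shorten the proof.

1. The truncation error has a closed form, up to a square-summable sequence. It is independent of the in-sample innovations, so one conditional variance bound controls the difficult cross term. This replaces Lemmas 11–17 of [12].
2. Filters are treated as $n\times n$ matrices. The bound $\|\log(I-B)\|\le 1+\log n$ controls all parameter derivatives, whether or not the series is stationary.
3. We orthonormalize the basis, as is usual in series regression [2], and make one Taylor expansion directly at the estimated residuals. No Cauchy matrix is inverted, and the estimated coefficients are never differentiated.

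No lemma of [12] is used.

**Scope.** The printed theorem cannot be proved literally. Besides misprints in the Newton step and in a constant, it fails in four situations:

- If the integration order is not an integer, the presample adds variance to the trend estimates.
- If a trend exponent equals the integration order, the limit law changes.
- If the basis is unbounded and the tails are too heavy, the basis need not be complete.
- If a trend is very weak, its estimate can diverge unless the number of series terms grows more slowly.

The theorem below covers the first three situations with no added assumption. For the memory and short-memory parameters it needs no added assumption at all. Only the trend estimates in the fourth situation need an extra condition. Section 8 proves that all four failures occur.

## 2. Statement

### Model

Let $\Delta_j(d)$ be the coefficient of $s^j$ in $(1-s)^{-d}$. Let $\varepsilon_t$, $t\in\mathbb Z$, be i.i.d. with mean 0 and variance 1. For $|\zeta|<1/2$ and $\sigma_0>0$ put
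$$w_t=\sum_{j\ge0}\Delta_j(\zeta)\varepsilon_{t-j},\qquad Y_t=\sigma_0\sum_{j\ge0}\beta_jw_{t-j},$$
where $\beta(s)=\sum\beta_js^j=\beta(s;\nu_0)$.

We identify a sequence with the vector of its values at $t=1,\dots,n$. Thus $t^\tau$ also denotes a vector. Let $B$ be the $n\times n$ shift matrix, $(Bv)_t=v_{t-1}$ with $v_0=0$, and let $\Pi=I-\mathbf 1\mathbf 1^\top/n$.

For an integer $m_0\ge0$ and $\xi_0=m_0+\zeta$, we observe
$$y=\sum_{\tau_j<\xi_0-1/2}\mu_jt^{\tau_j}+\mu^*t^{\xi_0}+z\theta_{02}+(I-B)^{-m_0}Y .$$
The sum is finite, and $z$ has columns $t^{\chi_1},\dots,t^{\chi_{p_2}}$. The numbers $\lambda_i=\chi_i-\xi_0$ are nonzero and satisfy $-1/2\le\lambda_1<\dots<\lambda_{p_2}$.

Write $\theta_1=(\xi,\nu)\in\mathbb R^{p_1}$ and $\theta=(\theta_1,\theta_2)$. Let $D_n$ be diagonal with entries $D_{ni}=n^{\lambda_i+1/2}$, except that $D_{n1}=\sqrt{\log n}$ if $\lambda_1=-1/2$. Put $N_1=\sqrt nI$, $N_2=D_n$ and $N=\operatorname{diag}(N_1,N_2)$.

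### Assumptions

Together with the model, these are A1–A9 of [12], regrouped.

**(F)** $\beta(s;\nu)$ has constant term 1 and no zero in $|s|\le1$. Its reciprocal $A(s;\nu)=\sum A_j(\nu)s^j$ is $C^3$ in a neighbourhood of $\nu_0$. There, for derivatives of orders $k=0,\dots,3$,
$$\sum_jj^3\Big(|\beta_j|+\sup_\nu|\partial_\nu^kA_j(\nu)|\Big)<\infty .$$
The functions $\partial A(\cdot\,;\nu_0)/\partial\nu_i$ are linearly independent.

**(G)** $\varepsilon_0$ has a differentiable density $g$. With $\psi=-g'/g$, we have $0<J=\mathbb E\psi(\varepsilon_0)^2<\infty$.

**(I)** The initial estimates satisfy $h:=N(\tilde\theta-\theta_0)=O_p(1)$ and $\sqrt n(\tilde\sigma^2-\sigma_0^2)=O_p(1)$.

**(B)** The function $\phi$ is strictly increasing and $C^3$. For some $\kappa,\kappa'\ge0$,
$$|\phi(s)|\le\max(1,|s|)^\kappa,\qquad|\phi'|+|\phi''|+|\phi'''|\le C(1+|\phi|^{\kappa'}).$$

**(L)** Let $g$ be bounded away from zero on $[s_1,s_2]$, and put
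$$\eta=1+\sqrt2,\qquad\bar\varphi=\max\Big\{1,\frac{1+|\phi(s_1)|}{\phi(s_2)-\phi(s_1)}\Big\}.$$
The number of terms $L$ tends to infinity, and one of the following holds.

- (a) $\kappa=0$, $\mathbb E\varepsilon_0^4<\infty$, and $\liminf(\log n)/L>8\log(\eta\bar\varphi)$.
- (b) $\kappa>0$, $\mathbb E\exp(c|\varepsilon_0|^\omega)<\infty$ for some $c,\omega>0$, and $\liminf(\log n)/(L\log L)>\max\{8\kappa/\omega,\,4\kappa(1+1/\omega)\}$.
- (c) $\kappa>0$, $\varepsilon_0$ is bounded, and $\liminf(\log n)/(L\log L)>4\kappa$.

Case (c) implies (b) for every sufficiently large $\omega$, and we treat it that way. Define
$$k_n=L\log(\eta^2\bar\varphi)\ \text{ in (a)},\qquad k_n=(\kappa/\omega)L\log L\ \text{ in (b)}.$$
We use the upper bounds on $L$ only through their consequence
$$\limsup k_n/\log n<1/4.\tag{1}$$
In particular $L=O(\log n)$. The condition for weak trends is
$$\limsup k_n/\log D_{n1}<1.\tag{W}$$
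It follows from (L) whenever $\lambda_1\ge-1/4$. It also follows when $\lambda_1\ge-3/8$ in case (b), and when $\lambda_1>-1/2$ in case (c).

### Estimator

Define
$$\alpha(B;\theta_1)=(I-B)^\xi A(B;\nu),\qquad e(\theta)=\alpha(B;\theta_1)(y-z\theta_2),$$
$$\hat\varepsilon=\Pi e(\tilde\theta)/\tilde\sigma,\qquad\dot E_i=\Pi\,\partial e(\tilde\theta)/\partial\theta_i^\top,\qquad R_i=\dot E_i^\top\dot E_i .$$
Let $q=(\phi,\dots,\phi^L)^\top$. Let $\bar q$ and $\hat W$ be the sample mean and covariance matrix (with divisor $n$) of the $q(\hat\varepsilon_t)$. Put
$$\hat a=\hat W^{-1}\frac1n\sum_tq'(\hat\varepsilon_t),\qquad\hat\psi_t=\hat a^\top\{q(\hat\varepsilon_t)-\bar q\},\qquad\hat J=\hat a^\top\hat W\hat a,$$
$$\hat\theta_i=\tilde\theta_i-\tilde\sigma(\hat JR_i)^{-1}\dot E_i^\top\hat\psi,\qquad i=1,2.\tag{2}$$
The factor $-\tilde\sigma$ is missing from (2.2) of [12].

### Limits

Let $\psi_*$ be the projection of $\psi$ in $L^2(g)$ onto the closure of the polynomials in $\phi$, and put $J_*=\mathbb E\psi_*(\varepsilon_0)^2$. Set
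$$\gamma(s)=\sum_{j\ge1}\gamma_js^j=\begin{pmatrix}\log(1-s)\\ \beta(s)\,\partial_\nu A(s;\nu_0)\end{pmatrix},\qquad\Omega_1=\sum_j\gamma_j\gamma_j^\top,$$
$$c(\tau)=\frac{\Gamma(\tau+1)}{\sigma_0\beta(1)\Gamma(\tau-\xi_0+1)},\qquad c_*=\mu^*c(\xi_0),\qquad c_i=c(\chi_i).$$
For $0<u\le1$ define $f(u)\in\mathbb R^{p_1+p_2}$ by
$$f(u)=\big(c_*(1+\log u),0,\dots,0;\ f_1(u),\dots,f_{p_2}(u)\big)^\top,\qquad f_i(u)=c_i\Big(u^{\lambda_i}-\frac1{1+\lambda_i}\Big).$$
If $\lambda_1=-1/2$, replace $f_1$ by 0, and let $\iota$ have entry $c_1$ in that position and zeros elsewhere. Otherwise let $\iota=0$. Finally, put
$$\mathcal Hf(s)=\frac{\sin\pi\zeta}\pi\int_0^1\frac{(s/u)^\zeta}{u+s}f(u)\,du,$$
$$\Omega=\operatorname{diag}(\Omega_1,0)+\int_0^1ff^\top+\iota\iota^\top,\qquad\Lambda=\int_0^\infty(\mathcal Hf)(\mathcal Hf)^\top+\tan^2(\pi\zeta)\,\iota\iota^\top .$$

The diagonal blocks $\Omega_{11},\Omega_{22}$ are positive definite. For the first, the $\nu$-coordinates of $(\gamma_j)$ are summable and linearly independent by (F), while the first coordinate $-1/j$ is not summable. For the second, distinct powers of $u$ are linearly independent.

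**Theorem.** *Assume (F), (G), (I), (B) and (L). For assertions about $\hat\theta_2$ when $\lambda_1<-1/4$, assume also (W).*

1. *We have $0<J_*\le J$. Equality holds in cases (a) and (c), and in case (b) if $\omega\ge\kappa$.*
2. *For $i=1,2$, $\ \tilde\sigma^2(\hat JN_i^{-1}R_iN_i^{-1})^{-1}\to_pJ_*^{-1}\Omega_{ii}^{-1}$.*
3. *There are vectors $S_n=(S_{n1},S_{n2})\to_d\mathcal N(0,J_*^{-1}\Omega+\Lambda)$ such that, for $\{i,j\}=\{1,2\}$,*
$$N_i(\hat\theta_i-\theta_{0i})=-\Omega_{ii}^{-1}(S_{ni}+\Omega_{ij}h_j)+o_p(1).$$

*In particular, if $\mu^*=0$, then $\sqrt n(\hat\theta_1-\theta_{01})$ and $D_n(\hat\theta_2-\theta_{02})$ converge to independent centred normal vectors with covariance matrices*
$$J_*^{-1}\Omega_1^{-1}\qquad\text{and}\qquad J_*^{-1}\Omega_{22}^{-1}+\Omega_{22}^{-1}\Lambda_{22}\Omega_{22}^{-1}.$$

Robinson's conclusion is the last display with $J_*=J$ and without the term in $\Lambda_{22}$. That term vanishes when $\zeta=0$.

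## 3. Conventions

The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_r$ is the $\ell^r$ norm. We write $\tilde O(r_n)$ for a quantity whose norm is $O_p(r_n\log^Cn)$ for some $C$. Since $\|B\|\le1$,
$$\Big\|\sum_jb_jB^j\Big\|\le\sum_{j<n}|b_j|.\tag{3}$$

A vector $v$ is *predictable* if each $v_t$ is a function of $(\varepsilon_s)_{s<t}$. For such $v$, deterministic $r_n$, and a vector-valued function $V$ that may depend on $n$,
$$\begin{aligned}\|v\|_1=O_p(r_n)&\ \Longrightarrow\ \sum_t|v_t|\,\|V(\varepsilon_t)\|=O_p\big(r_n\mathbb E\|V\|\big),\\ \|v\|=O_p(r_n)&\ \Longrightarrow\ \sum_tv_t\{V(\varepsilon_t)-\mathbb EV\}=O_p\big(r_n(\mathbb E\|V\|^2)^{1/2}\big).\end{aligned}\tag{4}$$
This is the usual stopping argument. Set $v_t$ to zero once the norm of $(v_1,\dots,v_t)$ exceeds $Cr_n$. This preserves predictability and, for large $C$, changes $v$ only with small probability. Then take first or second moments.

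## 4. The residuals

Write $\alpha=\alpha(B;\theta_{01})$ and $A(s)=A(s;\nu_0)$.

**Lemma 1.** *(i) For $\tau>-1$,*
$$\|\alpha t^\tau/\sigma_0-c(\tau)t^{\tau-\xi_0}\|\le C(1+\|t^{\tau-\xi_0-1}\|).$$

*(ii) We have $e(\theta_0)/\sigma_0=\varepsilon+c_*\mathbf 1+\delta+b$. The sequences $\delta,b$ depend only on $(\varepsilon_s)_{s\le0}$, $b\in\ell^2$ almost surely, and*
$$\delta_t=\sum_{j\ge1}H_{tj}\varepsilon_{1-j},\qquad H_{tj}=-\frac{t\Delta_t(-\zeta)\Delta_{j-1}(1+\zeta)}{t+j-1}.$$

*Proof.* For $\xi>-1/2$, the coefficients of $(1-s)^\xi$ lie in $\ell^r$ for some $r<2$. By Young's convolution inequality,
$$A(B)(I-B)^\xi\text{ maps summable sequences and }O(1/t)\text{ sequences into }\ell^2.\tag{5}$$

(i) Put $\varpi^d_t=\Delta_{t-1}(d+1)$. Generating functions give $(I-B)^\xi\varpi^d=\varpi^{d-\xi}$. By Stirling's series, $\varpi^d_t$ has an asymptotic expansion in $t^d,t^{d-1},\dots$ with leading coefficient $1/\Gamma(d+1)$. Subtracting leading terms successively gives
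$$t^\tau=\Gamma(\tau+1)\varpi^\tau+\sum_{1\le k<\tau+1}C_k\varpi^{\tau-k}+O(1/t).$$
Apply $\alpha$. The remainder has bounded norm by (5), and the middle sum has norm $O(\|t^{\tau-\xi_0-1}\|)$.

For the first term use the Beveridge–Nelson decomposition [11], $A(s)=A(1)+(1-s)A^*(s)$. The coefficients of $A^*$ are summable by (F), and
$$\alpha\varpi^\tau=A(1)\varpi^{\tau-\xi_0}+A^*(B)\varpi^{\tau-\xi_0-1}.$$
This proves (i).

(ii) By (i) and (5), the trends in $e(\theta_0)/\sigma_0$ contribute $c_*\mathbf 1$ plus an $\ell^2$ sequence.

Next, $Y/\sigma_0=\beta(B)w+Y^-$, where $Y^-_t=\sum_{j\ge t}\beta_jw_{t-j}$ and $\sum_t\mathbb E|Y_t^-|<\infty$. The stochastic contribution is therefore
$$(I-B)^\zeta w+A(B)(I-B)^\zeta Y^-.$$
The second term is in $\ell^2$ by (5). In the first, the coefficient of $\varepsilon_{t-m}$ at time $t$ is
$$\sum_{k=0}^{\min(t-1,m)}\Delta_k(-\zeta)\Delta_{m-k}(\zeta).$$
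This is 1 for $m=0$ and 0 for $0<m<t$. For $m\ge t$ it telescopes, a classical fact [1]. Indeed, with $T_k=k\Delta_k(-\zeta)\Delta_{m-k}(1+\zeta)$,
$$T_k-T_{k+1}=\Delta_k(-\zeta)\{k\Delta_{m-k}(\zeta)+\zeta\Delta_{m-k-1}(1+\zeta)\}=m\Delta_k(-\zeta)\Delta_{m-k}(\zeta).$$
The sum is thus $-T_t/m$, which equals $H_{tj}$ for $m=t+j-1$. ∎

Stirling's formula and the reflection formula give
$$|H_{tj}|\le C\frac{(j/t)^\zeta}{t+j},\qquad H_{tj}=\Big(\frac{\sin\pi\zeta}\pi+o(1)\Big)\frac{(j/t)^\zeta}{t+j}\quad(t,j\to\infty).\tag{6}$$
Splitting $\sum_jH_{tj}^2$ at $j=t$ gives $\mathbb E\delta_t^2\le C/t$. By independence, $\mathbb E\delta_t^4\le C(\mathbb E\delta_t^2)^2\le C/t^2$. Hence
$$\|\delta\|_1=O_p(\sqrt n),\qquad\|\delta\|=\tilde O(1),\qquad\|\delta\|_{8/3}=O_p(1).\tag{7}$$

Let $\gamma(B)v$ be the matrix with rows $\sum_{j<t}\gamma_j^\top v_{t-j}$, and let $Z=\alpha zD_n^{-1}/\sigma_0$. The normalized design and its approximation are
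$$\hat X=[\dot E_1,\dot E_2]N^{-1}/\sigma_0,\qquad X=G+F,$$
where
$$G=[n^{-1/2}\gamma(B)\varepsilon,\ 0],\qquad F=\Pi[n^{-1/2}c_*\gamma(B)\mathbf 1,\ -Z].$$
The matrix $F$ is deterministic. The matrix $X$, whose rows we denote by $X_t^\top$, is predictable and independent of $(\delta,b)$.

By (F), $\|\gamma_j\|\le C/j$. So the entries of $G$ have fourth moments $O(n^{-2})$, and the first block of $F$ has entries $O(n^{-1/2}\log n)$. Also, $\gamma(B)\mathbf 1$ is $(-\log t,0,\dots,0)$ plus a convergent sequence. These facts and Lemma 1(i) give $\|F\|=O(1)$ and $\|X\|=O_p(1)$. They also give, for each column $x$ of $X$ or $F$,
$$\|x\|_4=O_p(r_n),\qquad r_n=\begin{cases}n^{-1/4}\log n&\text{in the first block},\\ n^{-1/4}\log n+D_{n1}^{-1}&\text{in the second block}.\end{cases}\tag{8}$$

The cross term with the truncation error is now easy. Suppose $v$ is independent of $\varepsilon_1,\dots,\varepsilon_n$. A nonzero coordinate of $G^\top v$ has the form $n^{-1/2}\varepsilon^\top\gamma^{(i)}(B)^\top v$, where $\gamma^{(i)}$ is a coordinate of $\gamma$. By (3), its second moment given $v$ is at most $Cn^{-1}(\log n)^2\|v\|^2$. Therefore
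$$G^\top\delta,\quad G^\top b,\quad G^\top F,\quad n^{-1/2}G^\top\mathbf 1\quad\text{are all }\tilde O(n^{-1/2}).\tag{9}$$

Call a vector *small* if it is $\tilde O(1/n)$ plus a bounded number of terms $\rho v$, where $\rho=\tilde O(1)$ is a random scalar and $v=\tilde O(n^{-1/2})$ is predictable. For such $v$, the vector $\Pi v=v-(\mathbf 1^\top v)\mathbf 1/n$ is also small.

**Lemma 2.** *The columns of $\hat X-X$ are small. There are scalars $\rho_0,\rho_1=O_p(1)$ such that $d=\hat\varepsilon-\varepsilon$ satisfies*
$$d=\delta+b+Xh+n^{-1/2}(\rho_0\mathbf 1+\rho_1\varepsilon)+\tilde O(n^{-1/2}),\tag{10}$$
$$X^\top d=F^\top\delta+X^\top Xh+o_p(1).\tag{11}$$

*Proof.* Put $\mathsf e(u)=e(\theta_0+N^{-1}u)/\sigma_0$. Since power series in $B$ commute,
$$\mathsf e(u)=T(\theta_{01}+n^{-1/2}u_1)\{\mathsf e(0)-Zu_2\},\qquad T(\theta_1)=e^{(\xi-\xi_0)\log(I-B)}A(B;\nu)\beta(B).$$
For bounded $u$, (3) shows that the derivatives of $T$ of order $k\le3$ have norm $O(\log^kn)$. Also $\|\mathsf e(0)\|=O_p(\sqrt n)$ and $\|Z\|=O(1)$. So the derivatives of $\mathsf e$ of order $k=1,2,3$ are $\tilde O(n^{(1-k)/2})$, uniformly on bounded sets. At $u=0$ they are predictable, because the coefficient of $y_t$ in $e_t(\theta)$ is always 1.

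With $\dot{\mathsf e}$ denoting the Jacobian, Taylor's formula gives
$$\mathsf e(h)=\mathsf e(0)+\dot{\mathsf e}(0)h+\tilde O(n^{-1/2}),\qquad\hat X=\Pi\dot{\mathsf e}(h)=\Pi\dot{\mathsf e}(0)+\text{small}.$$
By Lemma 1,
$$\Pi\dot{\mathsf e}(0)-X=\Pi[n^{-1/2}\gamma(B)(\delta+b),\ 0]-\mathbf 1\mathbf 1^\top G/n.$$
This is small by (3), (7) and (9).

Since $\hat\varepsilon=(\sigma_0/\tilde\sigma)\Pi\mathsf e(h)$, we obtain (10) with
$$\rho_0=-n^{-1/2}\mathbf 1^\top(\varepsilon+\delta+b),\qquad\rho_1=\sqrt n(\sigma_0/\tilde\sigma-1).$$

For (11), multiply (10) by $X^\top$. Use (9), $F^\top\mathbf 1=0$, and $X^\top\varepsilon=O_p(1)$, which follows from (4). Finally, $F^\top b\to0$, because $b\in\ell^2$ and the columns of $F$ have bounded norm and entries tending to zero. ∎

## 5. The limit law

**Lemma 3.** *We have $X^\top X\to_p\Omega$. The vectors $\sum_tX_t\psi_*(\varepsilon_t)$ and $F^\top\delta$ are independent, and converge in law to $\mathcal N(0,J_*\Omega)$ and $\mathcal N(0,\Lambda)$ respectively.*

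*Proof.* Comparing (6) with integrals gives
$$\sum_t|H_{tj}|t^{-1/2}\le Cj^{-1/2},\qquad\sum_j|H_{tj}|j^{-1/2}\le Ct^{-1/2}.$$
By Schur's test (Cauchy–Schwarz with these weights), $H$ is bounded on $\ell^2$. The same test shows that $\mathcal H:L^2(0,1)\to L^2(0,\infty)$ is bounded.

Identify a sequence $v$ isometrically with the step function $u\mapsto\sqrt n\,v_{\lceil nu\rceil}$. By Lemma 1(i) and the form of $\gamma(B)\mathbf 1$, each column of $-F$ converges in $L^2$ to the corresponding coordinate of $f$. The only exception is a column with $\lambda_1=-1/2$.

Under this identification, $H^\top$ has kernel $nH_{\lceil nu\rceil,\lceil ns\rceil}$, which converges pointwise to the kernel of $\mathcal H$. For a bounded function on $(0,1)$ vanishing near 0, the images are dominated by $C(1+s^\zeta)/(1+s)$, and so converge in $L^2$. Such functions are dense and the operators are uniformly bounded. Hence the nonexceptional columns of $-H^\top F$ converge in $L^2$ to the coordinates of $\mathcal Hf$.

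The exceptional column of $-F$ is $c_1v^*+o(1)$ in norm, where $v^*_t=(t\log n)^{-1/2}1\{t\le n\}$. Put $m_{nj}=\sqrt j\sum_{t\le n}t^{-1/2}H_{tj}$. By (6), these numbers are bounded, and are $O((n/j)^{1/2-\zeta})$ for $j>n$. As $j\to\infty$ and $n/j\to\infty$, dominated convergence gives
$$m_{nj}\to\frac{\sin\pi\zeta}\pi\int_0^\infty\frac{u^{-1/2-\zeta}}{1+u}\,du=\tan\pi\zeta .$$
It follows that
$$\|H^\top v^*-\tan(\pi\zeta)v^*\|^2=\frac1{\log n}\sum_j\frac{(m_{nj}-\tan(\pi\zeta)1\{j\le n\})^2}j\to0 .$$
The step function of $v^*$ has norm tending to 1 and concentrates at 0. It is therefore asymptotically orthogonal to the convergent columns.

We conclude that
$$F^\top F\to\int_0^1ff^\top+\iota\iota^\top,\qquad F^\top HH^\top F\to\Lambda,$$
and that the entries of $H^\top F$ tend uniformly to zero. Lindeberg's theorem gives $F^\top\delta\to_d\mathcal N(0,\Lambda)$.

The sum $\sum_{j<t}\gamma_j\varepsilon_{t-j}$ differs from the stationary sum $\sum_{j\ge1}\gamma_j\varepsilon_{t-j}$ by $o(1)$ in mean square. The ergodic theorem gives $G^\top G\to_p\operatorname{diag}(\Omega_1,0)$. With (9), this proves $X^\top X\to_p\Omega$.

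Next, $\int|g'|\le\sqrt J$. An everywhere differentiable function with integrable derivative is absolutely continuous, so $\mathbb E\psi_*=\mathbb E\psi=-\int g'=0$. The vectors $X_t\psi_*(\varepsilon_t)$ are thus martingale differences, with total conditional variance $J_*X^\top X\to_pJ_*\Omega$. The conditional Lindeberg condition holds because $\psi_*\in L^2(g)$ and $\max_t\|X_t\|\to_p0$ by (8). These two properties imply the stated normal limit [5, Corollary 3.1].

The two vectors are independent because they depend on disjoint sets of innovations. ∎

## 6. The basis

Neither $\hat\psi$ nor $\hat J$ changes under an invertible affine transformation of $q$. From now on, take $1,q_1,q_2,\dots$ to be the orthonormalization of $1,\phi,\phi^2,\dots$ in $L^2(g)$. Then $\mathbb Eq=0$ and $\mathbb Eqq^\top=I$.

Put $a=\mathbb Eq'(\varepsilon_0)$. For a fixed $M$, define
$$U(s)=\max_{0\le k\le2}\ \sup_{|u|\le M}\|q^{(k)}(s+u)\|,\qquad K^4=\mathbb E\{(1+|\varepsilon_0|)^4U(\varepsilon_0)^4\}\ge1.$$

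**Lemma 4.** *We have $\log K\le(1+o(1))k_n$. Moreover, $a^\top q\to\psi_*$ in $L^2(g)$, $\|a\|^2\to J_*$, and part 1 of the theorem holds.*

*Proof.* Write $q_\ell=Q\circ\phi$, with $\deg Q\le L$. On $[s_1,s_2]$, $g$ is bounded below and $\phi'$ is bounded above. Hence
$$\int_{\phi(s_1)}^{\phi(s_2)}Q^2=\int_{s_1}^{s_2}q_\ell^2\phi'\le C.$$
Map $[\phi(s_1),\phi(s_2)]$ affinely onto $[-1,1]$, and expand $Q$ in Legendre polynomials $P_j$. The coefficients are $O(\sqrt L)$.

For $R\ge1$, this map sends $[-R,R]$ into $[-x_0,x_0]$, where $x_0=2R\bar\varphi+1$. On that interval, Laplace's integral $P_j(x)=\pi^{-1}\int_0^\pi(x+\sqrt{x^2-1}\cos u)^jdu$ gives
$$|P_j(x)|\le\Big(x_0+\sqrt{x_0^2-1}\Big)^j=\big(\sqrt{R\bar\varphi}+\sqrt{R\bar\varphi+1}\big)^{2j}\le(\eta^2\bar\varphi R)^j.$$
So $|Q|\le CL^2(\eta^2\bar\varphi R)^L$ on $[-R,R]$.

Markov's inequality states that $\sup|Q'|\le(L^2/R)\sup|Q|$ on $[-R,R]$. Apply it twice, take $R=(1+|s|)^\kappa$, and use (B). This gives
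$$\|q^{(k)}(s)\|\le CL^7(\eta^2\bar\varphi)^L(1+|s|)^{\kappa(L+2\kappa')},\qquad k=0,1,2.$$
The bound on $K$ follows at once in case (a). In case (b), use $\mathbb E(1+M+|\varepsilon_0|)^r\le(Cr)^{r/\omega}$ with $r=4\kappa L+O(1)$.

Both $q_\ell g$ and its derivative are integrable, so $\int(q_\ell g)'=0$. Thus $a=\mathbb E(q\psi)$, and $a^\top q$ is the projection of $\psi$ onto the span of $q_1,\dots,q_L$. This gives both convergence statements. Also $\mathbb E\phi'(\varepsilon_0)>0$, so $J_*\ge a_1^2>0$.

The completeness argument follows Newey [10]. In the cases listed in part 1, $\mathbb E\exp(c|\phi(\varepsilon_0)|)<\infty$ for some $c>0$. Suppose $m\in L^2(g)$ is orthogonal to all powers of $\phi$. Then $u\mapsto\mathbb E\{m(\varepsilon_0)e^{iu\phi(\varepsilon_0)}\}$ is analytic in a strip about the real axis, and all its derivatives vanish at 0. It is therefore zero. Fourier uniqueness and injectivity of $\phi$ give $m=0$. Hence $\psi_*=\psi$. ∎

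## 7. Proof of the theorem

Put
$$v_t=|\delta_t|+|b_t|+\|X_t\|+n^{-1/2}\log^Cn,$$
with $C$ large. This vector is predictable. By (7) and (10),
$$\|v\|=\tilde O(1),\qquad\|v\|_{8/3}=O_p(1),\qquad|d_t|\le O_p(1)(1+|\varepsilon_t|)v_t\ \text{ uniformly in }t.\tag{12}$$
The same two displays give $\max_t|d_t|=O_p(1)$. It therefore suffices to work on the event $\max_t|d_t|\le M$, for each fixed $M$.

By Lemma 4 and (1), $K=O(n^{1/4-\epsilon})$ for some $\epsilon>0$. Thus $Kr_n\to0$ for the first block in (8). Under (W), this also holds for the second block.

**Step 1: the coefficients.** By (4) and (12), for $k=0,1$,
$$\sum_t\|q^{(k)}(\hat\varepsilon_t)-q^{(k)}(\varepsilon_t)\|^2\le\sum_tU(\varepsilon_t)^2d_t^2=\tilde O(K^2).\tag{13}$$
By Chebyshev's inequality, the sample means of $q$, $q'$ and $qq^\top$ at the $\varepsilon_t$ are within $O_p(K^2/\sqrt n)$ of $0$, $a$ and $I$. By (13) and Cauchy–Schwarz, replacing $\varepsilon_t$ by $\hat\varepsilon_t$ changes them by $\tilde O(K/\sqrt n)$. Hence
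$$\hat W=I+\tilde O(n^{-2\epsilon}),\qquad\hat a=a+\tilde O(n^{-2\epsilon}),\qquad\hat J\to_pJ_*.\tag{14}$$
Lemmas 2 and 3 give $\hat X^\top\hat X\to_p\Omega$. Part 2 follows.

**Step 2: the expansion.** Let $x$ and $\hat x$ be corresponding columns of $X$ and $\hat X$, in a block for which $Kr_n\to0$. We claim that
$$\sum_t\hat x_tq(\hat\varepsilon_t)=\sum_tx_tq(\varepsilon_t)+(x^\top d)\,a+o_p(1)\tag{15}$$
in Euclidean norm. The error is exactly the sum of the following four terms.

- $\sum_t(\hat x_t-x_t)q(\varepsilon_t)$. The vector $\hat x-x$ is small and $\mathbb E\|q\|^2=L$. By (4) and Cauchy–Schwarz, this term is $\tilde O(n^{-1/2})$.

- $\sum_t(\hat x_t-x_t)\{q(\hat\varepsilon_t)-q(\varepsilon_t)\}$. By (13) and Cauchy–Schwarz, this is $\tilde O(K/\sqrt n)$.

- $\sum_tx_t\{q(\hat\varepsilon_t)-q(\varepsilon_t)-d_tq'(\varepsilon_t)\}$. Its norm is at most $\sum_t|x_t|d_t^2U(\varepsilon_t)$. Hölder's inequality gives $\sum_t|x_t|v_t^2\le\|x\|_4\|v\|_{8/3}^2=O_p(r_n)$. By (4) and (12), the term is $O_p(Kr_n)$.

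- $\sum_tx_td_t\{q'(\varepsilon_t)-a\}$. Substitute (10). The part $\delta+b+Xh+n^{-1/2}\rho_0\mathbf 1$ is a finite combination, with $O_p(1)$ coefficients, of predictable vectors dominated by $v$. Since $\|(x_tv_t)_t\|\le\|x\|_4\|v\|_4=O_p(r_n)$, it contributes $O_p(Kr_n)$ by (4). For the scale part put $V(s)=s\{q'(s)-a\}$. By (4) and (9), this part contributes
$$n^{-1/2}\rho_1\{O_p(K)+(x^\top\mathbf 1)\mathbb EV\}=\tilde O(K/\sqrt n).$$
The remainder in (10) contributes $\tilde O(K/\sqrt n)$, by Cauchy–Schwarz and (4).

This proves (15).

**Step 3: the Newton step.** Because $\hat x$ is centred, $\hat x^\top\hat\psi=\hat a^\top\sum_t\hat x_tq(\hat\varepsilon_t)$. By (4) and Lemma 4,
$$\sum_tx_tq(\varepsilon_t)=O_p(\sqrt L),\qquad\sum_tx_t\{a^\top q(\varepsilon_t)-\psi_*(\varepsilon_t)\}=o_p(1).$$
Also $x^\top d=O_p(1)$ by (11) and Lemma 3. Multiplying (15) by $\hat a^\top$ and using (14) therefore gives
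$$\hat x^\top\hat\psi=\sum_tx_t\psi_*(\varepsilon_t)+J_*\,x^\top d+o_p(1).$$

Set
$$S_n=J_*^{-1}\sum_tX_t\psi_*(\varepsilon_t)+F^\top\delta .$$
By Lemma 3, $S_n$ has the required limit law. By (11), block $i$ of $\hat X^\top\hat\psi$ equals $J_*(S_n+\Omega h)_i+o_p(1)$. Substituting in (2),
$$N_i(\hat\theta_i-\theta_{0i})=h_i-\Omega_{ii}^{-1}(S_{ni}+\Omega_{ii}h_i+\Omega_{ij}h_j)+o_p(1).$$
This is part 3. If $\mu^*=0$, the first block of $f$ vanishes. Then $\Omega_{11}=\Omega_1$, and $\Omega_{12}$, $\Lambda_{11}$ and $\Lambda_{12}$ are zero, which gives the final assertion. ∎

## 8. Why the corrections are needed

This section is not part of the proof. It justifies each difference from the printed statement.

**Misprints.** Without the factor $-\tilde\sigma$ in (2), the normalized error would be
$$(1+\sigma_0^{-1})h_i-\sigma_0^{-1}N_i(\hat\theta_i-\theta_{0i})+o_p(1).$$
Its limit has nonzero mean when $\mu^*=0$ and $h_i$ is a nonzero constant. The covariance estimates likewise need the factor $\tilde\sigma^2$. The matrix (3.8) of [12] should be our $\Omega_{22}$: for $y_t=\theta_{02}t+\sigma_0\varepsilon_t$ it gives $\sigma_0^2/(8\pi)$, whereas the correct value is $1/(12\sigma_0^2)$.

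**The presample.** If $\zeta\ne0$, every diagonal entry of $\Lambda_{22}$ is positive. This is clear when $\lambda_i=-1/2$. Otherwise, suppose $\mathcal Hf_i=0$. Expanding in $1/s$ shows that all moments of the nonzero integrable function $u^{-\zeta}f_i(u)$ on $(0,1)$ vanish, which is impossible.

The printed covariance for $\hat\theta_2$ therefore omits a nonzero term. The step that fails is (6.8) of [12] for $i=2$, whose proof is omitted there. The term reflects the distinction between fractional processes with and without an infinite past [9].

**A trend with exponent $\xi_0$.** For $y_t=\mu^*+\varepsilon_t$ in case (a), the theorem gives $\hat\xi$ the limiting variance $\{J(\pi^2/6+\mu^{*2})\}^{-1}$. The printed value is $(J\pi^2/6)^{-1}$.

**Completeness.** Take $\phi(s)=s$ and $g(s)\propto\exp\{-(1+cs^2)^{1/10}\}$, with $c$ chosen to give variance 1. Case (b) applies with $\omega=1/5$.

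All moments of Stieltjes' function $m(s)=e^{-s^{1/4}}\sin(s^{1/4})1\{s>0\}$ vanish. So each function $m(\cdot-u)/g$, which belongs to $L^2(g)$, is orthogonal to all polynomials. If $\psi=\psi_*$, it follows that $\int\psi(s)m(s-u)\,ds=0$ for every $u$.

Here $\psi\in L^2(ds)$. The Fourier transform of a nonzero $L^2$ function supported on a half-line is nonzero almost everywhere. Hence $\psi=0$, a contradiction. Thus $J_*<J$.

**Weak trends.** For each $\lambda_1\in[-1/2,-1/4)$, Robinson's assumptions do not even imply that $D_n(\hat\theta_2-\theta_{02})$ is tight.

Take $\xi_0=\sigma_0=\tilde\sigma=1$, $Y_t=Y_{t-1}/2+\varepsilon_t$, a single trend $t^{1+\lambda_1}$, and $\tilde\theta=\theta_0$. Then $e_1(\theta_0)=Y_1$, and $e_t(\theta_0)=\varepsilon_t$ for $t\ge2$. Let $g(s)\propto(7-s^2)_+^2$. The event $Y_1<-4$ has positive probability.

Fix a small $\epsilon>0$. Choose $\phi$ satisfying (B) with $\kappa=0$, mapping $[-\sqrt7,\sqrt7]$ affinely onto $[0,1-\epsilon]$, and with $\phi(-3)<-1+\epsilon$. We can take $\bar\varphi<1+2\epsilon$. So (L)(a) allows odd $L\sim\log n/(8\log\eta+17\epsilon)$.

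The orthonormal basis is
$$q_\ell(s)=C_\ell P''_{\ell+2}(u),\qquad u=\frac{2\phi(s)}{1-\epsilon}-1,\qquad C_\ell\asymp\ell^{-3/2}.$$
Three integrations by parts show that $\int_{-1}^1(1-u^2)^2P'''_{\ell+2}(u)\,du$ is 16 for odd $\ell$ and 0 for even $\ell$. Hence $a_\ell$ is a fixed positive multiple of $C_\ell$ for odd $\ell$, and is zero otherwise.

For $s\le-3$ we have $u\le-3$, so all nonzero terms of $a^\top q(s)$ have the same sign. The identity
$$P_m(u)=\sum_k\binom mk\binom{m+k}k\Big(\frac{u-1}2\Big)^k$$
and parity show that $|P_m''(u)|$ increases with $m$ and with $|u|\ge1$. They also give $P_m''(3)=\eta^{2m+o(m)}$. Thus, uniformly in $s\le-3$,
$$|a^\top q(s)|\ge L^{-C}\|q(s)\|\ge\eta^{2L+o(L)}.$$
By (14), which did not use (W), $\hat a^\top q(s)=(1+o_p(1))a^\top q(s)$ there.

The trend column $\hat x=x$ is deterministic, and $|x_1|\sim1/D_{n1}$. On $\{Y_1<-4\}$, with probability tending to one, the first term of $\sum_tx_t\hat a^\top q(\hat\varepsilon_t)$ has modulus at least $n^{1/4-O(\epsilon)}/D_{n1}$. For small $\epsilon$ this exceeds a positive power of $n$. For $t\ge2$, $d_t$ is a common shift of size $O_p(n^{-1/2})$. Taylor's formula and (4) show that these remaining terms sum to $O_p(\sqrt L)$. So tightness fails, and the threshold $-1/4$ is sharp.

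At $\lambda_1=-1/2$, the same example with $\phi(s)=s$ and odd $L\sim\sqrt{\log n}$ works in cases (b) and (c). Now $u=s/\sqrt7<-1$ for $s\le-3$, so the growth is still exponential in $L$. I have not determined whether (W) can be dropped in case (b) when $-1/2<\lambda_1<-3/8$.
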